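# Erasing Rules Cannot Be Eliminated from Ordered Grammars

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study erasing rules in *ordered grammars*, or equivalently, in forbidding random context grammars. Whether these rules add generative power is an old open question in regulated rewriting. We show that they do, already over a one-letter alphabet. Every ordered language is primitive recursive, and every primitive recursive language reduces to an ordered language by linear padding. Without erasing rules, only context-sensitive languages are generated. The lower bound is obtained via a reduction from counter programs whose decrements may fail. Moreover, for ordered grammars with erasing rules, membership and emptiness are Ackermann-complete, and finiteness is undecidable.

## 1 Introduction

In a context-free grammar, erasing rules $A\to\varepsilon$ can be removed at the cost of losing only the empty word. For grammars with regulated rewriting, the corresponding question depends on the control mechanism (see, e.g., [2, 3]). In *random context grammars* [20], a rule may require some nonterminals to be present (*permitting* conditions) and others to be absent (*forbidding* conditions). With both kinds of condition, erasing rules yield all recursively enumerable languages, so they cannot be removed [10]. With permitting conditions alone, Zetzsche showed that they can [22].

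We consider the remaining case, that of forbidding conditions alone. These grammars have the same power as the *ordered grammars* introduced by Friš in 1968 [9, 10], in which a rule is applicable only when no rule of higher priority is. They strictly extend ET0L systems [16], from which erasing can be removed. On the other hand, they do not generate all recursively enumerable languages [6], so the usual separation argument is unavailable. The power of their erasing rules is left unresolved in the standard accounts [1, 2, 3, 13] and, to our knowledge, has remained open.

The difficulty can be seen on a counter stored as the number of occurrences of a nonterminal $c$. Forbidding $c$ gives a zero test. A rule $c\to D$ that forbids $D$ selects *at most* one occurrence for deletion. However, the grammar cannot check that an occurrence was selected, so a decrement may silently fail.

#### Contributions

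We prove that erasing rules strictly increase the power of ordered grammars (Cor. 3.2). This follows from a description of their complexity: up to linear padding, ordered languages are exactly as hard as the primitive recursive languages (Thm. 3.1). We also prove that membership and emptiness are Ackermann-complete (Thm. 8.1) and that finiteness is undecidable (Thm. 8.2).

Our approach connects ordered grammars with unreliable counter machines. Failing decrements are a form of the incrementing errors studied, e.g., in [4]. To detect them, we adapt the method of Urquhart [19] and Schnoebelen [18]: compute a large budget, run a machine within it, and invert the first computation. In our setting the grammar is fixed, and the final comparison is made by two blocks of the generated word. The undecidability of finiteness adapts the arguments for boundedness of reset nets and lossy counter machines [5, 11].

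For the upper bounds, we use the fact that removing nonterminals never violates a forbidding condition. This monotonicity also underlies the shrinking lemma of van der Walt and Ewert [21], and it is an instance of downward compatibility in the sense of [8]. We claim no novelty for the mere decidability of membership and emptiness.

#### Organization

§2 fixes the definitions, and §3 states the main theorem. §4 introduces counter programs with faults. We translate them into grammars in §5 and detect their faults in §6. §7 proves the upper bound, and §8 treats the decision problems. §9 lists remaining questions.

## 2 Preliminaries

Let $\mathbb N=\{0,1,\dots\}$. The length of a word $w$ is $|w|$. A *subword* of $w$ is obtained by deleting letters at arbitrary positions. Vectors over $\mathbb N$ are ordered componentwise. When generative power is compared, the empty word is ignored, as usual.

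### 2.1 Ordered and Forbidding Grammars

An *ordered grammar* is a context-free grammar $G=\langle N,T,P,S\rangle$ with a strict partial order on its rule set $P$. Here $N$ and $T$ are the nonterminals and terminals, and $S$ is the start symbol. A rule $A\to\alpha$ gives a step $uAv\Rightarrow u\alpha v$ if no greater rule has its left-hand side in $uAv$.

In a *forbidding grammar*, the rules instead have the form $(A\to\alpha,\ F)$ with $F\subseteq N$. Such a rule gives a step $uAv\Rightarrow u\alpha v$ if no symbol of $F$ occurs in $uv$.

In both cases, $L(G)=\{w\in T^*\mid S\Rightarrow^*w\}$. Erasing rules are allowed unless the grammar is called *non-erasing*. An *ordered language* is the language of an ordered grammar. In a non-erasing grammar, sentential forms never shrink. Its language is therefore accepted in nondeterministic linear space, i.e., it is context-sensitive.

A forbidding grammar is *plain* if $A\notin F$ for every rule $(A\to\alpha,F)$ and no two rules have the same production $A\to\alpha$. We need only the following easy part of the equivalence between the two models.

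**Proposition 2.1.** *Every ordered grammar can be converted into an equivalent forbidding grammar, and every plain forbidding grammar into an equivalent ordered grammar. Both conversions take polynomial time and introduce no erasing rules.*

*Proof.* For the first conversion, let $F$ consist of the left-hand sides of the rules above $A\to\alpha$, and discard the rule if $A\in F$.

For the second, add a nonterminal $Z$ with no rules, and add $B\to Z$ for every $B\in N$. For each rule $(A\to\alpha,F)$, put $A\to\alpha$ below $B\to Z$ exactly when $B\in F$. This is a strict partial order. Since $A\notin F$, the old rules apply in the same situations as before. The new rules occur in no terminal derivation. ∎

### 2.2 Fast-Growing Functions and Bad Sequences

Define
$$f_1(n)=2n,\qquad f_{k+1}(n)=f_k^{\,n}(1),\qquad \mathrm{Ack}(k)=f_k(k)\quad(k\ge1),$$
where the exponent denotes iteration. By induction on $k$, each $f_k$ is strictly increasing and satisfies $f_k(n)>n$ for $n\ge1$.

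The class $\mathrm{ACKERMANN}$ consists of the problems decidable in time $\mathrm{Ack}(p(n))$ for some primitive recursive $p$. Completeness refers to primitive recursive many-one reductions. We use the following standard facts [15, 17].

- **(F1)** For every primitive recursive $g$, there is a $k$ with $g(n)\le f_k(n+3)$ for all $n$.
- **(F2)** A language is primitive recursive iff it is decidable in primitive recursive time. Some primitive recursive subset of $\mathbb N$ is not decidable in elementary time.
- **(F3)** For elementary $g$ and primitive recursive $p$, there is a primitive recursive $p'$ with $g(n+\mathrm{Ack}(p(n)))\le \mathrm{Ack}(p'(n))$.

A sequence $u_0,u_1,\dots$ in $\mathbb N^d$ is *bad* if there are no $i<j$ with $u_i\le u_j$. Let $\ell(d,s)$ be the maximum length of a bad sequence in which every entry of $u_i$ is at most $s(i+1)$.

**Proposition 2.2 ([7, 12]).** *For each fixed $d$, the function $\ell(d,\cdot)$ is bounded by a primitive recursive function. Moreover, $\ell(d,s)\le\mathrm{Ack}(p(d+s))$ for some primitive recursive $p$.*

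## 3 The Power of Erasing Rules

We can now state our main result.

**Theorem 3.1 (Main theorem).**

1. *The language of every ordered or forbidding grammar is primitive recursive.*
2. *Let $L\subseteq\Sigma^*$ be primitive recursive, and let $\triangleleft,\triangleright$ be fresh letters. There is an ordered grammar $G$ such that, for all $w\in\Sigma^*$ and $n\ge|w|+3$,*
$$w\in L\iff \triangleleft^{n}\,w\,\triangleright^{n}\in L(G).$$
3. *Let $X\subseteq\mathbb N$ be primitive recursive. There is an ordered grammar $G$ with terminal alphabet $\{a\}$ such that, for all $n$,*
$$n\in X\iff a^{1000\cdot 30^{n}}\in L(G).$$

**Corollary 3.2.**

1. *Some ordered language over a one-letter alphabet is not context-sensitive. In particular, no non-erasing ordered or forbidding grammar generates it.*
2. *The languages of non-erasing ordered grammars are not closed under homomorphisms.*
3. *The families of ordered languages and context-sensitive languages are incomparable.*

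*Proof.* **For 1.** By (F2), choose a primitive recursive $X$ that is not decidable in elementary time. Take $G$ from Thm. 3.1.3. If $L(G)$ were context-sensitive, then $n\in X$ would be decidable in nondeterministic space $O(30^n)$, hence in elementary time.

**For 2.** In this $G$, replace each rule $A\to\varepsilon$ by $A\to\#$ for a fresh terminal $\#$, keeping the order. The new grammar is non-erasing, and deleting $\#$ maps its language onto $L(G)$.

**For 3.** One non-inclusion is item 1. For the other, the languages of forbidding grammars are closed under homomorphisms: apply the homomorphism to the terminals in each rule. By Prop. 2.1 and Thm. 3.1.1, every homomorphic image of an ordered language is thus decidable. Every recursively enumerable language, however, is a homomorphic image of a context-sensitive language. ∎

Item 1 of Thm. 3.1 is proved in §7. For items 2 and 3, we introduce counter programs with faults in §4 and then proceed in two steps.

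1. We simulate these programs by ordered grammars (§5).
2. We show that padding exposes every fault (§6).

## 4 Counter Programs with Faults

Let $C$ be a finite set of counters and $\Sigma$ an output alphabet. The *instructions* are $c^+$, $c^-$ and $c?$ for $c\in C$, and $\sigma$ for $\sigma\in\Sigma$. A *program* is a regular expression over the instructions, and its *paths* are the instruction sequences it denotes. Instructions act on valuations in $\mathbb N^C$ as follows.

- $c^+$ adds one to $c$.
- $c?$ is possible only if $c=0$, and changes nothing.
- $\sigma$ outputs the letter $\sigma$.
- $c^-$ either subtracts one from $c$, which requires $c>0$, or changes nothing. The second option is always available and is called a *fault*.

A *run* is an execution of a path. It is *exact* if it has no fault, and *accepting* if it starts and ends with all counters zero. Let $L(\pi)$ be the set of outputs of accepting runs of $\pi$. Let $L_{\rm ex}(\pi)$ be the set of outputs of exact accepting runs. We write $L_{\rm ex}^{\le\beta}(\pi)$ when, in addition, the sum of the counters must never exceed $\beta$.

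Under exact runs, programs are ordinary nondeterministic counter machines, since a control graph can be converted into a regular expression. This gives the following.

**Proposition 4.1.**

1. *For every primitive recursive $L$, there are $\pi$ and $k$ such that $L=L_{\rm ex}(\pi)$ and each $w\in L$ belongs to $L_{\rm ex}^{\le f_k(|w|+3)}(\pi)$.*
2. *Given $k\ge1$ and a program $\pi$ without output instructions, it is $\mathrm{ACKERMANN}$-hard to decide whether $\varepsilon\in L_{\rm ex}^{\le f_k(k)}(\pi)$.*

*Proof.* We use the standard simulation of Turing machines by counter machines [14]. Its counter values are at most exponential in the input length plus the running time.

**For 1.** The program guesses and outputs $w$ while encoding it in a counter. It then simulates a machine deciding $L$ in primitive recursive time. If the machine accepts, the program clears its counters and stops. The bound follows from (F1).

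**For 2.** Apply the simulation to a machine running in time $\mathrm{Ack}(p(n))$, with the input built into the program. By (F3), the counter sum is at most $f_k(k)$ for a $k$ that is primitive recursive in $n$. ∎

The next theorem recovers exact runs from runs with faults. We prove it in §6.

**Theorem 4.2.** *For every program $\pi$ over $\Sigma$ and every $k\ge1$, there is a program $\pi^{(k)}$ with $L(\pi^{(k)})\subseteq\triangleleft^*\Sigma^*\triangleright^*$ such that, for all $w\in\Sigma^*$ and $n\in\mathbb N$,*
$$\triangleleft^{n}\,w\,\triangleright^{n}\in L(\pi^{(k)})\iff w\in L_{\rm ex}^{\le f_k(n)}(\pi).$$

## 5 Reduction from Counter Programs

In this section, we translate programs into grammars and derive the lower bounds of Thm. 3.1 from Thm. 4.2. Sentential forms contain a single control symbol. Its identity can therefore be tested by forbidding all the other control symbols.

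**Lemma 5.1.** *From a program $\pi$, one can construct in polynomial time an ordered grammar generating $L(\pi)$.*

*Proof.* Take a finite automaton for the paths of $\pi$, without empty transitions. Let $Q$ be its state set and $q_0$ its initial state. The set $K$ of *control symbols* consists of $Q$ and two symbols $t,t'$ for each transition $t$. For $\gamma\in K$, put
$$\mathrm{only}(\gamma)=K\setminus\{\gamma\}.$$

The nonterminals are the control symbols, the counters, and a marker $D_t$ for each transition $t$. The start symbol is $q_0$. For a transition $t$ from $q$ to $r$, we take the rule $(q\to t,\ \emptyset)$ and the following rules, according to its label.

| Label of $t$ | Rules |
|---|---|
| $c^+$ | $(t\to r\,c,\ \emptyset)$ |
| $c?$ | $(t\to r,\ \{c\})$ |
| $\sigma$ | $(t\to\sigma\,r,\ \emptyset)$ |
| $c^-$ | $(c\to D_t,\ \mathrm{only}(t)\cup\{D_t\})$, $\ (t\to t',\ \emptyset)$, $\ (D_t\to\varepsilon,\ \mathrm{only}(t'))$, $\ (t'\to r,\ \{D_t\})$ |

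For each final state $q$, we add the *final rule* $(q\to\varepsilon,\ C)$. This forbidding grammar is plain. By Prop. 2.1, it suffices to show that it generates $L(\pi)$.

Call a sentential form *clean* if it is $w\,q\,z$ with $w\in\Sigma^*$, $q\in Q$ and $z\in C^*$. It represents the output $w$, the state $q$, and the valuation counting the symbols of $z$. The start symbol is clean.

In a clean form, $q$ blocks every rule that rewrites a counter. Hence the next step uses a final rule or a rule $q\to t$. A final rule applies exactly when $q$ is final and $z=\varepsilon$, and it yields $w$. After $q\to t$, we distinguish two cases.

**Case $t$ labelled $c^+$, $c?$ or $\sigma$.** The symbol $t$ blocks all rules that rewrite counters. Only the rule for $t$ in the table can apply. It applies exactly when the instruction is possible, and it yields a clean form representing the result.

**Case $t$ labelled $c^-$.** While $t$ is present, only $c\to D_t$ and $t\to t'$ can apply. The first can be used at most once, because $D_t$ blocks it and $t$ blocks the erasure of $D_t$. After $t\to t'$, no counter can be rewritten. The marker, if present, must be erased, and then $t'\to r$ gives a clean form. Thus either one $c$ has been removed or none has. The first outcome is available whenever $c$ occurs, and the second always is.

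Consequently, passages between consecutive clean forms correspond exactly to executions of transitions. Terminal derivations therefore correspond to accepting runs, with the same output. ∎

For one-letter alphabets, we record the output multiplicatively. Given $p\colon\Sigma\to\mathbb N\setminus\{0\}$, let $p(\sigma_1\cdots\sigma_n)=p(\sigma_1)\cdots p(\sigma_n)$, with $p(\varepsilon)=1$.

**Lemma 5.2.** *For every program $\pi$ and every such $p$, the language $\{a^{p(w)}\mid w\in L(\pi)\}$ is ordered.*

*Proof.* We modify the grammar above. Add a nonterminal $U$, a new start symbol $S$ with the rule $(S\to q_0U,\emptyset)$, and a control symbol $\mathsf{end}$. The sets $\mathrm{only}(\gamma)$ now refer to the enlarged $K$. For a transition $t$ to $r$ labelled $\sigma$, replace the rule in the table by
$$(U\to D_t,\ \mathrm{only}(t)),\quad (t\to t',\ \{U\}),\quad (D_t\to U^{p(\sigma)},\ \mathrm{only}(t')),\quad (t'\to r,\ \{D_t\}).$$
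Replace each final rule by $(q\to\mathsf{end},\ C)$, and add
$$(U\to a,\ \mathrm{only}(\mathsf{end})),\qquad(\mathsf{end}\to\varepsilon,\ \{U\}).$$
The grammar is still plain.

Clean forms are now the words $q\,z$ with $z\in(C\cup\{U\})^*$. Counter instructions work as before and leave $U$ untouched. For an output transition, every $U$ must become $D_t$ before $t\to t'$ applies. Every $D_t$ must then become $U^{p(\sigma)}$ before $t'\to r$ applies. Each of these two conversions is blocked during the other, so the number of $U$'s is multiplied by exactly $p(\sigma)$.

After output $w$, there are thus $p(w)$ copies of $U$. The symbol $\mathsf{end}$ can be introduced exactly at the end of an accepting run, and all copies of $U$ then become $a$. ∎

*Proof of Thm. 3.1.2 and 3.1.3, assuming Thm. 4.2.* **For 2.** Take $\pi$ and $k$ from Prop. 4.1.1. For $n\ge|w|+3$, monotonicity of $f_k$ and Thm. 4.2 give
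$$w\in L\iff w\in L_{\rm ex}^{\le f_k(n)}(\pi)\iff\triangleleft^{n}\,w\,\triangleright^{n}\in L(\pi^{(k)}).$$
Apply Lem. 5.1 to $\pi^{(k)}$.

**For 3.** Construct $\pi^{(k)}$ as above for $L=\{b^n\mid n\in X\}$. Apply Lem. 5.2 with $p(\triangleleft)=2$, $p(b)=3$ and $p(\triangleright)=5$. The only word of $\triangleleft^*b^*\triangleright^*$ with value $1000\cdot30^n$ is $\triangleleft^{n+3}\,b^n\,\triangleright^{n+3}$. This word belongs to $L(\pi^{(k)})$ iff $n\in X$. ∎

#### Example: exposing faults by padding

**Example 5.3.** Let $\pi=(c^+\triangleleft)^*(c^-\triangleright)^*$. An accepting run with $n$ increments and $e$ faults executes $c^-$ exactly $n+e$ times. Hence
$$L(\pi)=\{\triangleleft^n\triangleright^{n+e}\mid n,e\ge0\}.$$
The program cannot prevent faults, but its run is exact precisely when the two blocks have equal length. In the next section, we insert a long computation between the two loops while retaining this test.

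## 6 Detecting Faults

We now prove Thm. 4.2. Let $x,y_1,y_2,\dots$ be fresh counters.

### 6.1 Computing and Inverting $f_k$

For distinct counters $c,d$, let $\mathrm{mv}(c,d)=(c^-d^+)^*\,c?$. A run of this program from $c=n$ ends with $c=0$ and adds at least $n$ to $d$. There is an exact run, and it adds exactly $n$. Define
$$\begin{aligned}
\mathrm{up}_1&=\mathrm{mv}(x,y_1)\ (y_1^-\,x^+x^+)^*\ y_1?,\\
\mathrm{up}_{k+1}&=\mathrm{mv}(x,y_{k+1})\ x^+\ (y_{k+1}^-\,\mathrm{up}_k)^*\ y_{k+1}?,\\
\mathrm{down}_1&=(x^-x^-y_1^+)^*\ x?\ \mathrm{mv}(y_1,x),\\
\mathrm{down}_{k+1}&=(\mathrm{down}_k\,y_{k+1}^+)^*\ x^-\ x?\ \mathrm{mv}(y_{k+1},x).
\end{aligned}$$
The programs $\mathrm{up}_k$ and $\mathrm{down}_k$ use only $x,y_1,\dots,y_k$ and have no output.

**Lemma 6.1.** *Consider runs of $\mathrm{up}_k$ and $\mathrm{down}_k$ that start with $y_1=\dots=y_k=0$. They also end with these counters zero, and the following hold.*

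1. *If $\mathrm{up}_k$ takes $x$ from $n$ to $m$, then $m\ge f_k(n)$.*
2. *If $\mathrm{down}_k$ takes $x$ from $m$ to $n$, then $f_k(n)\ge m$.*
3. *For every $n$, there are exact runs of $\mathrm{up}_k$ from $n$ to $f_k(n)$ and of $\mathrm{down}_k$ from $f_k(n)$ to $n$.*

*Proof.* By induction on $k$. Each program ends with a zero test on its highest counter $y_k$. The lower counters are zero before and after each recursive call, by IH.

**For 1.** After the initial move, $x=0$ and the highest counter is at least $n$. The following loop is therefore executed $j\ge n$ times. For $\mathrm{up}_1$, this gives $m=2j\ge2n$. For $\mathrm{up}_{k+1}$, the loop starts with $x=1$. By IH and monotonicity,
$$m\ge f_k^{\,j}(1)=f_{k+1}(j)\ge f_{k+1}(n).$$

**For 2.** Suppose the first loop is executed $j$ times. The final move then gives $n\ge j$. For $\mathrm{down}_1$, the test $x?$ requires $m\le2j\le2n$.

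For $\mathrm{down}_{k+1}$, let $m=m_0,m_1,\dots,m_j$ be the successive values of $x$ in the loop. By IH, $m_i\le f_k(m_{i+1})$. Passing $x^-x?$ requires $m_j\le1$. Hence
$$m\le f_k^{\,j}(1)=f_{k+1}(j)\le f_{k+1}(n).$$

**For 3.** Execute each loop of the outermost level exactly $n$ times without faults, using the exact runs from IH for the recursive calls. ∎

### 6.2 Running within a Budget

Let $\pi$ use the counters $C=\{c_1,\dots,c_r\}$. Obtain $\pi^\flat$ from $\pi$ by the replacements
$$c^+\mapsto x^-c^+,\qquad c^-\mapsto c^-x^+\qquad(c\in C).$$
The *total* of a valuation is $x+c_1+\dots+c_r$.

**Lemma 6.2.**

1. *A run of $\pi^\flat$ with $e$ faults increases the total by exactly $e$.*
2. *The exact runs of $\pi^\flat$ from $x=\beta$ and $c_1=\dots=c_r=0$ correspond to the exact runs of $\pi$ from zero whose counter sum never exceeds $\beta$. Corresponding runs have the same output and the same final values on $C$.*

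*Proof.* **For 1.** Each replacement pairs one increment with one decrement. The pair preserves the total unless the decrement is a fault, in which case it adds one.

**For 2.** Between the pairs of an exact run, $x=\beta-(c_1+\dots+c_r)$. Thus the only new restriction is that an increment is blocked when the counter sum is already $\beta$. ∎

*Proof of Thm. 4.2.* Define
$$\pi^{(k)}=(x^+\triangleleft)^*\ \ \mathrm{up}_k\ \ \pi^\flat\ c_1?\cdots c_r?\ \ \mathrm{down}_k\ \ (x^-\triangleright)^*.$$
Its outputs lie in $\triangleleft^*\Sigma^*\triangleright^*$.

**Completeness ($\Longleftarrow$).** Execute the first loop $n$ times, and use Lem. 6.1.3 to reach $x=f_k(n)$. By Lem. 6.2, an exact run of $\pi^\flat$ outputs $w$ and ends with $C$ zero and $x=f_k(n)$. Use Lem. 6.1.3 to return to $x=n$, and execute the last loop $n$ times without faults.

**Soundness ($\Longrightarrow$).** Take an accepting run with output $\triangleleft^nw\,\triangleright^n$. Let $\beta$ be the value of $x$ after $\mathrm{up}_k$, and let $e$ be the number of faults inside $\pi^\flat$. By Lem. 6.2.1, we have $x=\beta+e$ after the tests on $C$. Let $n'$ be the value of $x$ after $\mathrm{down}_k$.

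The last loop clears $x$ in $n$ iterations, so $n'\le n$. By Lem. 6.1,
$$f_k(n)\ \ge\ f_k(n')\ \ge\ \beta+e\ \ge\ f_k(n)+e.$$
Hence $e=0$ and $\beta=f_k(n)$. Lem. 6.2.2 now gives $w\in L_{\rm ex}^{\le f_k(n)}(\pi)$. ∎

## 7 Primitive Recursiveness of Ordered Languages

In this section, we prove Thm. 3.1.1. By Prop. 2.1, we may fix a forbidding grammar $G=\langle N,T,P,S\rangle$. We split each sentential form into two parts. The symbols contributing to the target word are kept in order, and the other nonterminals are only counted.

For a word $\alpha$, let $\Psi(\alpha)\in\mathbb N^N$ count its nonterminals. A nonterminal *occurs* in a vector if its entry is positive.

**Definition 7.1.** A *split form* is a pair $(v,m)\in(N\cup T)^*\times\mathbb N^N$. Each rule $(A\to\alpha,F)$ gives two kinds of step.

- **(a)** Partition the positions of $\alpha$ into subwords $\alpha'\ne\varepsilon$ and $\alpha''$. If no symbol of $F$ occurs in $v_1v_2$ or $m$, then
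$$(v_1Av_2,\ m)\to(v_1\alpha'v_2,\ m+\Psi(\alpha'')).$$
- **(b)** Put $\alpha''=\alpha$. If no symbol of $F$ occurs in $v$ or $m$, then
$$(v,\ m+\Psi(A))\to(v,\ m+\Psi(\alpha'')).$$

A step is *tight* if $\alpha''$ contains no terminal. Let $\mathrm{init}(w)=(S,0)$ for $w\neq\varepsilon$, and let $\mathrm{init}(\varepsilon)=(\varepsilon,\Psi(S))$.

**Lemma 7.2.** *A word $w\in T^*$ is a subword of a word of $L(G)$ iff $\mathrm{init}(w)\to^*(w,0)$. It belongs to $L(G)$ iff this holds using tight steps only.*

*Proof.* **($\Longrightarrow$)** Take a derivation of a word containing $w$ as a subword. In its derivation tree, mark the positions of $w$ and all their ancestors. The root is marked iff $w\neq\varepsilon$. For each sentential form, let $v$ list its marked symbols and let $m$ count its unmarked nonterminals.

Rewriting a marked symbol is a step (a), since that symbol has a marked child. Rewriting an unmarked symbol is a step (b). If the derived word is $w$ itself, all terminals are marked, so all steps are tight.

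**($\Longleftarrow$)** Along the given steps, maintain a sentential form whose marked symbols spell $v$ and whose unmarked nonterminals are counted by $m$. The side conditions in Def. 7.1 are exactly the forbidding conditions, so each step can be followed in $G$. At $(w,0)$, no nonterminal remains. If all steps are tight, no unmarked terminal has been produced either. ∎

**Lemma 7.3.** *Suppose that $(v,m)$ reaches $(w,0)$ in $j$ steps and that $\tilde m\le m$. Then $(v,\tilde m)$ reaches $(w,0)$ in at most $j$ steps. The same holds for tight steps.*

*Proof.* By induction on $j$. If $j=0$, then $\tilde m=0$. Otherwise, let $(v,m)\to(v',m')$ be the first step, rewriting $A$.

**Case (a), or (b) with $\tilde m(A)>0$.** The same rule and the same partition apply to $(v,\tilde m)$, since lowering the vector introduces no forbidden symbol. The result is $(v',\tilde m')$ with $\tilde m'\le m'$, and tightness is preserved. Apply IH.

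**Case (b) with $\tilde m(A)=0$.** Then $v'=v$ and $\tilde m\le m-\Psi(A)\le m'$. Omit the step and apply IH. ∎

**Proposition 7.4.** *Given $G$ and $w$, one can decide whether $w\in L(G)$, and whether $w$ is a subword of a word of $L(G)$. Both problems are in $\mathrm{ACKERMANN}$. For fixed $G$, both are primitive recursive.*

*Proof.* Take a shortest sequence $(v_0,m_0),(v_1,m_1),\dots$ of the kind required by Lem. 7.2. There are no $i<j$ with $v_i=v_j$ and $m_i\le m_j$, since Lem. 7.3 would give a shorter sequence.

No step shortens $v$, so $|v_i|\le|w|$. Number the possible words $v$ by distinct integers $\nu(v)\le R$, where $R=(|N|+|T|+1)^{|w|}$. Then the vectors
$$u_i=(m_i,\ \nu(v_i),\ R-\nu(v_i))\in\mathbb N^{|N|+2}$$
form a bad sequence. Indeed, $u_i\le u_j$ implies both $v_i=v_j$ and $m_i\le m_j$.

Let $b$ bound the lengths of the right-hand sides of $G$. The entries of $m_i$ are at most $1+ib$, so those of $u_i$ are at most $(R+b)(i+1)$. The sequence therefore has length at most
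$$\ell(|N|+2,\ R+b).$$
We search all sequences up to the bound supplied by Prop. 2.2. The time is elementary in that bound and the input size. By (F3), this gives membership in $\mathrm{ACKERMANN}$. For fixed $G$, the dimension $|N|+2$ is fixed, so the time is primitive recursive in $|w|$. ∎

This proves Thm. 3.1.1, and with it the main theorem.

## 8 On the Decision Problems

We now take the grammar as part of the input. All lower bounds below are obtained for ordered grammars and all upper bounds for forbidding grammars. By Prop. 2.1, the results hold for both models.

**Theorem 8.1.** *Membership for ordered grammars is $\mathrm{ACKERMANN}$-complete, even for the empty word. Emptiness is $\mathrm{ACKERMANN}$-complete, with or without erasing rules.*

*Proof.* **Lower bound.** Take an instance $(\pi,k)$ of Prop. 4.1.2. In $\pi^{(k)}$, replace the first loop by $k$ copies of $x^+$ and the last loop by $k$ copies of $x^-$. Accepting runs of the new program correspond to accepting runs of $\pi^{(k)}$ with output $\triangleleft^k\triangleright^k$.

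By Thm. 4.2, its language is $\{\varepsilon\}$ for a positive instance and empty otherwise. Apply Lem. 5.1. This proves hardness of membership and of nonemptiness, and $\mathrm{ACKERMANN}$ is closed under complement. Replacing each empty right-hand side by a fresh terminal preserves emptiness and makes the grammar non-erasing.

**Upper bound.** Use Prop. 7.4. Note that $L(G)\neq\emptyset$ iff $\varepsilon$ is a subword of a word of $L(G)$. ∎

**Theorem 8.2.** *Finiteness for ordered grammars is undecidable. It is $\Sigma^0_1$-complete, even over a one-letter terminal alphabet.*

*Proof.* **Lower bound.** Given a Turing machine $M$, take a deterministic counter machine simulating it on the empty input. Add a counter that is incremented at every simulated step. Let $\pi$ be a program whose paths are all finite instruction sequences from the initial state of its control graph.

Let $h\in\mathbb N\cup\{\infty\}$ be the supremum of the counter sums reached by exact runs of $\pi$ from zero. Then $h$ is finite iff $M$ halts. The paths are closed under prefixes, and each instruction changes the sum by at most one. Hence every integer $s\le h$ is reached by an exact run whose sum never exceeds $s$.

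With $c_1,\dots,c_r$ the counters of $\pi$, define
$$\begin{aligned}
\mathrm{round}&=\pi^\flat\ \ x?\ \ \mathrm{mv}(c_1,x)\cdots\mathrm{mv}(c_r,x)\ \ x^-,\\
\rho&=(x^+a)^*\ \mathrm{round}^*.
\end{aligned}$$
We claim that $L(\rho)=\{a^n\mid n\le h\}$.

In a run from zero, every round starts and ends with all $c_i$ zero. Apart from its last instruction, a round pairs each decrement with an increment. Thus a round with $e$ faults takes $x$ from $s$ to $s-1+e$. By Lem. 6.2 and the test $x?$, a fault-free round from $s$ exists iff $1\le s\le h$.

If $n\le h$, then $n$ fault-free rounds take $x$ from $n$ to zero. If $n>h$, no round can lower $x$, so no run accepts. This proves the claim. By Lem. 5.1, we obtain an ordered grammar over $\{a\}$ whose language is finite iff $M$ halts.

**Upper bound.** The language $L(G)$ is finite iff, for some $n$, no word of length $n$ is a subword of a word of $L(G)$. For each $n$, this condition is decidable by Prop. 7.4. ∎

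**Remark 8.3.** The same reduction shows that it is undecidable whether an ordered grammar generates $a^*$.

## 9 Conclusion and Future Work

Erasing rules cannot be eliminated from ordered or forbidding grammars, even over one letter (Cor. 3.2). They raise the complexity of the generated languages from at most nondeterministic linear space to arbitrarily high primitive recursive levels, and no further (Thm. 3.1). With erasing rules, membership and emptiness are Ackermann-complete (Thm. 8.1), and finiteness is undecidable (Thm. 8.2).

We have not settled finiteness for *non-erasing* ordered grammars. The proof of Thm. 8.2 does not carry over: once erased symbols become visible, repeated rounds with faults can produce arbitrarily long words even when $M$ halts. Also, our separating languages lie outside the context-sensitive family. It would be interesting to know whether some context-sensitive ordered language also needs erasing rules.
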